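\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{hypo}[lem]{Hypothesis}

\begin{document}

\title[The eigenvalue one property]{A short proof of the eigenvalue one
property of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiss and Lutowski have shown that every finite group has the eigenvalue one
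property, as conjectured by Dekimpe, De Rock and Penninckx. We give a short
proof of the hardest case, that of the groups of Lie type of even
characteristic, without using their characters or a computer. The method also
covers odd characteristic, and so leads to a new proof of the whole conjecture.
\end{abstract}


\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of~\cite{HL2}. A finite
group~$G$ has the \emph{eigenvalue one property}, or \emph{$E1$-property}, if
the following holds: whenever $\rho\colon G \rightarrow \GL(V)$ is a non-trivial
irreducible real representation of odd degree and $n \in \GL(V)$ is an element
of finite order normalizing~$\rho(G)$, some element of $\rho(G)n$ has
eigenvalue~$1$. According to \cite[Theorem~1.1.5]{HL1}, all finite groups have
this property. A \emph{minimal counterexample} is a group of least order without
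it. We prove the following.

\begin{mainthm}
Every finite simple group of Lie type, the Tits group included, has the
$E1$-property. No finite group of Lie type of even characteristic is a minimal
counterexample to {\rm \cite[Theorem~1.1.5]{HL1}}.
\end{mainthm}

The problem goes back to Dekimpe, De Rock and Penninckx
\cite[Conjecture~4.8]{DDRP}, who met it while studying the $R_\infty$-property of
flat manifolds. Lutowski and Szczepa\'nski~\cite{LS} settled their conjecture for
solvable groups, and Hiss and Lutowski settled it in general; see~\cite{HL0} for
a survey. The paper~\cite{HL1} contains the reduction to simple groups and treats
the alternating groups, the sporadic groups and odd characteristic. The second
assertion of our theorem is the main result of~\cite{HL2}. It is obtained there
from Lusztig's Jordan decomposition of characters, estimates for character
degrees and centralizer orders, L\"ubeck's tables, and computations with GAP and
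Chevie.

We follow a single vector instead. In a counterexample, $nv = -v$ for some
$v \neq 0$, and~$v$ can be chosen to be fixed by a given $n$-invariant subgroup
of odd order. If an involution~$z \in \rho(G)$ commutes with~$n$, then~$zn$ fixes
$v - zv$, which forces $zv = v$. We may now multiply~$n$ by any element known to
fix~$v$ and repeat the argument. In a group of Lie type, a few such steps show
that the whole group fixes~$v$. No information on~$\rho$ is needed, and there is
no induction within the class of simple groups.

Several ingredients come from the earlier work.
Proposition~\ref{Reduction} and Lemma~\ref{Involution} are due to Hiss and
Lutowski; we include proofs to be self-contained. They also exploit subgroups of
odd order, multiply~$n$ by commuting involutions, and let a torus act
transitively on certain characters of a Sylow $2$-subgroup; see
\cite[Subsections~1.2, 2.5]{HL1} and \cite[Section~3]{HL2}. Reversing the sign of
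a real eigenvalue by means of an involution is the last step in~\cite{LS}. What
is added here is the closure property of the stabilizer of~$v$ in
Lemma~\ref{Key}, and its use to generate the group.

The sections are arranged as follows. Section~\ref{Prelim} reduces the problem to
simple groups, and Section~\ref{Stabilizer} proves the closure property.
Section~\ref{Lie} introduces the groups of Lie type and disposes of odd
characteristic. Section~\ref{Even} deals with even characteristic, where only
triality and the linear and unitary groups of degree~$3$ need arguments of their
own. Section~\ref{Conclusion} treats the Tits group and completes the proof. The
classification of the finite simple groups enters only in
Corollary~\ref{All}, which recovers \cite[Theorem~1.1.5]{HL1} in full.

We write ${}^xg = xgx^{-1}$, and call a subgroup $x$-invariant if~$x$ normalizes
it. The space of fixed vectors of a group~$A$ on~$V$ is denoted by~$V^A$.

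\section{General preliminaries}
\label{Prelim}

We use two classical facts. First, an irreducible real representation of odd
degree is absolutely irreducible, since a vector space over~$\mathbb{C}$
or~$\mathbb{H}$ has even real dimension. Second, by a theorem of Burnside, the
non-trivial irreducible real representations of a group~$A$ of odd order have
even degree. Thus $\dim V^A \equiv \dim V \pmod 2$ for every
$\mathbb{R}A$-module~$V$.

\begin{prp}[{\cite[Section~3]{HL1}}]
\label{Reduction}
A minimal counterexample is non-abelian and simple.
\end{prp}
\begin{proof}
Let~$G$ be a minimal counterexample, and let $\rho$, $V$ and~$n$ violate the
$E1$-property. By minimality~$\rho$ is faithful, so we regard~$G$ as a subgroup
of~$\GL(V)$. The group $G\langle n \rangle$ is finite.

Let $M \neq 1$ be an $n$-invariant normal subgroup of~$G$, and let~$S$ be an
irreducible $\mathbb{R}M$-submodule of~$V$. By Clifford's theorem,~$S$ is
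non-trivial, its dimension and its multiplicity in~$V$ are odd, and some
$x \in Gn$ stabilizes the $S$-homogeneous component of~$V$. Hence there is
$a \in \GL(S)$ with $a(gs) = {}^xg\,a(s)$ for $g \in M$ and $s \in S$. The linear
map $f \mapsto xfa^{-1}$ on the odd-dimensional real space $\Hom_M(S,V)$ has an
eigenvector~$f$. Then $f(S) \cong S$ is stable under~$x$, and no element of~$Mx$
has eigenvalue~$1$ on it. By minimality, $M = G$.

If~$G$ is abelian, then $\dim V = 1$ and $Gn = \{ \pm 1 \}$, which is impossible.
So $G = L_1 \times \cdots \times L_r$ with non-abelian simple groups~$L_i$ and
${}^nL_i = L_{i+1}$, indices being read modulo~$r$. Accordingly,
$V = S_1 \otimes \cdots \otimes S_r$, where~$S_i$ is a non-trivial absolutely
irreducible $\mathbb{R}L_i$-module of odd dimension. The action of~$n$ provides
linear bijections $a_i\colon S_i \rightarrow S_{i+1}$ with
$a_i(gs) = {}^ng\,a_i(s)$ for $g \in L_i$ and $s \in S_i$. By Schur's lemma we can
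rescale~$a_r$ so that
$$n(s_1 \otimes \cdots \otimes s_r) =
a_rs_r \otimes a_1s_1 \otimes \cdots \otimes a_{r-1}s_{r-1}.$$
The map $b := a_r \cdots a_1$ normalizes the image of~$L_1$ in $\GL(S_1)$. Some
power of~$b$ is therefore scalar, and $c^{-1}b$ has finite order for some real
$c > 0$. Suppose that $r > 1$. By minimality, $gbs_1 = cs_1$ for some $g \in L_1$
and $0 \neq s_1 \in S_1$. Put $s_{i+1} := a_is_i$ for $1 \leq i < r$. Then~$gn$
multiplies $s_1 \otimes \cdots \otimes s_r$ by~$c$. As~$gn$ has finite order,
$c = 1$, a contradiction.
\end{proof}

\section{The stabilizer of an eigenvector}
\label{Stabilizer}

Our task is to show that the following situation cannot arise.

\begin{hypo}
\label{Hyp}
The real vector space~$V$ has odd dimension, $G \leq \GL(V)$ is a finite
non-abelian simple group acting irreducibly, and $n \in \GL(V)$ has finite order
and normalizes~$G$. No element of~$Gn$ has eigenvalue~$1$.
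\end{hypo}

The hypothesis is unaffected if~$n$ is replaced by another element of~$Gn$.

\begin{lem}[{\cite[Corollary~4.3.2]{HL1}}]
\label{Involution}
Under {\rm Hypothesis~\ref{Hyp}}, no $x \in Gn$ induces an automorphism of
order~$2$ on~$G$.
\end{lem}
\begin{proof}
Otherwise~$x^2$ is a scalar of finite order and positive determinant. Since
$\dim V$ is odd, $x^2 = \id_V$. As~$x$ is not scalar, it has eigenvalue~$1$.
\end{proof}

The next lemma turns the problem into one about subgroups. After its proof,~$V$
plays no further role.

\begin{lem}
\label{Key}
Assume {\rm Hypothesis~\ref{Hyp}}, and let $A \leq G$ be $n$-invariant of odd
order. Then~$A$ lies in a proper $n$-invariant subgroup~$K$ of~$G$ such that the
following hold for every $x \in Kn$.

{\rm (a)} If $z \in G$ satisfies $z^2 \in K$ and ${}^xz \in zK$, then $z \in K$.

{\rm (b)} Let $R \unlhd P \leq G$ be $x$-invariant subgroups with $R \leq K$.
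If $P/R$ is a $2$-group on which~$x$ induces an automorphism of $2$-power order,
then $P \leq K$.
\end{lem}
\begin{proof}
The space~$V^A$ is stable under~$n$ and has odd dimension, so it contains an
eigenvector~$v$ of~$n$. The eigenvalue is a real root of unity other than~$1$;
thus $nv = -v$. Put $K := \{ g \in G \mid gv = v \}$. This is a proper
$n$-invariant subgroup containing~$A$, and $xv = -v$ for all $x \in Kn$.

(a) We have $xzv = ({}^xz)xv = -zv$ and $z^2v = v$. Therefore
$$zx(v - zv) = z(-v + zv) = v - zv.$$
Since $zx \in Gn$, it follows that $v - zv = 0$.

(b) A $2$-group acting on a $2$-group stabilizes a series with factors of
order~$2$. So there are $x$-invariant subgroups
$R = P_0 < P_1 < \cdots < P_m = P$, each of index~$2$ in the next. If
$P_{i-1} \leq K$, then~(a) applies to every $z \in P_i \setminus P_{i-1}$. The
claim follows by induction.
\end{proof}

\section{The groups of Lie type}
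\label{Lie}

\subsection{The groups}
\label{TheGroups}
In this section and the next we assume Hypothesis~\ref{Hyp}, with~$G$ a simple
group of Lie type of characteristic~$p$. The four derived groups $B_2(2)'$,
$G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are left aside until
Section~\ref{Conclusion}. We need the following standard facts; see \cite{Carter}
or \cite[Chapter~2]{GLS}.

The group~$G$ has a $BN$-pair with $B = UT$, where~$U$ is a Sylow $p$-subgroup
and $T = B \cap N$ is abelian of order prime to~$p$. The Weyl group $W = N/T$
acts faithfully on a root system~$\Sigma$ with base~$\Pi$, and~$N$ permutes the
root subgroups~$X_\alpha$, $\alpha \in \Sigma$, accordingly. For twisted groups
we mean the twisted root subgroups of \cite[Chapter~13]{Carter}, which need not
be abelian. We have $X_\alpha \leq U$ for positive~$\alpha$. The group
$\langle X_\alpha, X_{-\alpha} \rangle$ contains a representative of the
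reflection~$s_\alpha$, and
\begin{equation}
\label{Generation}
G = \langle X_\alpha, X_{-\alpha} \mid \alpha \in \Pi \rangle.
\end{equation}
The statements of this paragraph also hold for the non-simple group ${}^2F_4(2)$.

By Steinberg's theorem \cite[Theorem~2.5.1]{GLS}, every automorphism of~$G$ is a
product of an inner, a diagonal, a field and a graph automorphism. After
changing~$n$ within~$Gn$, we may thus assume that~$n$ normalizes $U$, $T$ and~$N$,
and that
$${}^nX_\alpha = X_{\gamma(\alpha)} \qquad (\alpha \in \Sigma),$$
where the permutation~$\gamma$ of~$\Sigma$ is induced by a symmetry of the Coxeter
diagram on~$\Pi$. If~$G$ is twisted, then $\gamma = 1$. In all cases
$\gamma^2 = 1$, unless~$G$ is of type~$D_4$ and~$\gamma$ has order~$3$.

Let~$T_0$ be the largest subgroup of odd order of~$T$. We fix a subgroup~$K$ as in
Lemma~\ref{Key}, for the choice
$$A := \begin{cases} UT_0, & \text{if $p$ is odd}, \\
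T_0 = T, & \text{if $p = 2$}. \end{cases}$$

\subsection{The longest element}
It is enough to produce the simple root subgroups inside~$K$, as we now show.

\begin{prp}
\label{Longest}
There is $\alpha \in \Pi$ with $X_\alpha \not\leq K$. In particular, $p = 2$.
\end{prp}
\begin{proof}
As~$n$ permutes the simple reflections, it fixes the longest element~$w_0$
of~$W$. Let $N_0 \leq N$ be the inverse image of $\langle w_0 \rangle$. The odd
part~$y$ of~$n$ acts on the $2$-group $N_0/T_0$; let $P/T_0$ be its group of fixed
points. In a coprime action, fixed points of a quotient lift to fixed points
\cite[8.2.2]{KS}, so $PT = N_0$. Moreover,~$P$ is $n$-invariant, and~$n$ induces
an automorphism of $2$-power order on $P/T_0$. By Lemma~\ref{Key}(b), we have
$P \leq K$. Thus~$K$ contains a representative of~$w_0$. Since $w_0\Pi = -\Pi$
and $K \neq G$, the first assertion follows from~(\ref{Generation}). For odd~$p$
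it contradicts $U \leq K$.
\end{proof}

\section{Even characteristic}
\label{Even}

We keep the notation of Section~\ref{Lie}. Now $p = 2$ and $T \leq K$, so that
Lemma~\ref{Key} applies to every $x \in Tn$. Throughout,~$q$ denotes a power
of~$2$.

\subsection{The general case}
The torus supplies the elements~$x$ we need.

\begin{lem}
\label{Transitive}
Let $Y \unlhd X$ be $2$-subgroups of~$G$, both normalized by~$T$ and~$n$. If
$Y \leq K$ and~$T$ is transitive on the non-trivial elements of $X/Y$, then
$X \leq K$.
\end{lem}
\begin{proof}
Let $z \in X \setminus Y$. By transitivity, $X/Y$ has exponent~$2$, and some
$x \in Tn$ fixes~$zY$. Hence $z \in K$ by Lemma~\ref{Key}(a).
\end{proof}

\begin{prp}
\label{General}
Either~$\gamma$ has order~$3$, or~$G$ is of type~$A_2$ or~${}^2A_2$.
\end{prp}
\begin{proof}
Suppose not, and let $\alpha \in \Pi$. We show that $X := X_\alpha$ lies in~$K$,
contrary to Proposition~\ref{Longest}.

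Assume first that $\gamma(\alpha) = \alpha$. By two applications of
Lemma~\ref{Transitive}, it suffices to see that~$T$ is transitive on the
non-trivial elements of~$Z(X)$ and on those of $X/Z(X)$. Up to its center,
$\langle X_\alpha, X_{-\alpha} \rangle$ is $\SL_2(q)$, ${}^2B_2(q)$ or $\SU_3(q)$
for some~$q$.
\begin{itemize}
\item In $\SL_2(q)$ we have $X \cong \mathbb{F}_q$, and the torus acts by
multiplication with the non-zero squares. These exhaust~$\mathbb{F}_q^*$.
\item In ${}^2B_2(q)$, both $X/Z(X)$ and $Z(X)$ are copies of~$\mathbb{F}_q$. The
torus acts on them by the scalars~$\lambda$ and $\lambda^{\theta + 1}$, where
$\lambda \in \mathbb{F}_q^*$ and~$\theta$ is the field automorphism with
$\lambda^{\theta^2} = \lambda^2$; see~\cite{Suzuki}. The map
$\lambda \mapsto \lambda^{\theta + 1}$ is bijective, with inverse
$\lambda \mapsto \lambda^{\theta - 1}$.
\item The group $\SU_3(q)$ occurs only for $G = \PSU_{2m+1}(q)$, and here
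$m \geq 2$ by assumption. With respect to the anti-diagonal Hermitian form,~$X$ is
the upper unitriangular group of the central block of size~$3$. For
$\lambda \in \mathbb{F}_{q^2}^*$, the element
$$\diag(1, \ldots, 1, \lambda^{-1}, \lambda, 1, \lambda^{-q}, \lambda^q,
1, \ldots, 1)$$
of~$T$ acts on $X/Z(X) \cong \mathbb{F}_{q^2}$ as~$\lambda$, and on
$Z(X) \cong \mathbb{F}_q$ as the norm $\lambda^{q+1}$.
\end{itemize}
So the required transitivity holds in each case.

Assume now that $\beta := \gamma(\alpha) \neq \alpha$. Then
$\gamma(\beta) = \alpha$, and~$G$ is untwisted, say over~$\mathbb{F}_q$. We claim
that~$T$ is transitive on the set
$$\Omega := (X_\alpha \setminus \{1\}) \times (X_\beta \setminus \{1\}).$$
The element $\alpha^\vee(\lambda)\beta^\vee(\mu) \in T$ acts on~$X_\alpha$
and~$X_\beta$ by the scalars $\lambda^2\mu^{a}$ and $\lambda^{b}\mu^2$, where~$a$
and~$b$ are the Cartan integers of the pair $\alpha, \beta$. If $ab \neq 1$, the
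determinant $4 - ab \in \{ 1, 2, 4 \}$ is prime to $q - 1$, so all pairs of
non-zero scalars occur. If $ab = 1$, then~$\gamma$ interchanges two nodes joined
by a single bond. This happens only for the middle nodes of type~$A_{2m}$. As
$m \geq 2$, the three middle entries of a diagonal matrix in $\SL_{2m+1}(q)$ can
be prescribed freely, and the claim follows again.

Let $(u,u') \in \Omega$. Then $({}^nu', {}^nu) \in \Omega$, so some $x \in Tn$
interchanges~$u$ and~$u'$. Lemma~\ref{Key}(b), with $R = 1$ and
$P = \langle u, u' \rangle \leq U$, gives $u \in K$. Hence $X \leq K$.
\end{proof}

\subsection{Triality}
Here we use the classical description of the root system~$D_4$ by quaternions.

\begin{prp}
\label{Triality}
The order of~$\gamma$ is not~$3$.
\end{prp}
\begin{proof}
Suppose it is, so that~$G$ is of type~$D_4$. Put
$Q := \{ \pm 1, \pm i, \pm j, \pm k \}$ and $\omega := -(1+i+j+k)/2$, a quaternion
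of order~$3$. Identify~$\Sigma$ with the group
$\langle \omega \rangle Q \cong \SL_2(3)$ of the~$24$ Hurwitz units, and~$\Pi$ with
$\{ i, j, k, \omega \}$. Conjugation by~$\omega$ permutes $i, j, k$ cyclically, so
we can arrange that $\gamma(\alpha) = \omega\alpha\omega^{-1}$ for all
$\alpha \in \Sigma$.

The six roots $\alpha \in \pm\langle \omega \rangle$ are fixed by~$\gamma$. For
these, $X_\alpha \leq K$ by Lemma~\ref{Transitive}, as in the case of $\SL_2(q)$
above. Hence~$K$ contains representatives of the reflections~$s_1$
and~$s_\omega$. From $s_\beta(\alpha) = -\beta\bar{\alpha}\beta$ we get
$s_\omega s_1(\alpha) = \omega\alpha\omega$. So some $x \in (K \cap N)n$ acts
on~$\Sigma$ as the left multiplication
$$s_\omega s_1 \gamma\colon \alpha \mapsto \omega^2\alpha.$$

The right multiplications by the Hurwitz units form a group of isometries of the
root system, generated by elements of order~$3$. The quotient of the full isometry
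group by~$W$ is the symmetric group of degree~$3$, so the image of our group in it
has odd order. Therefore the right multiplications by elements of~$Q$ form a
subgroup $P/T$ of~$W$. Left and right multiplications commute, so~$x$ centralizes
$P/T$, and $P \leq K$ by Lemma~\ref{Key}(b). As
$\Sigma = \langle \omega \rangle Q$, every root subgroup is $P$-conjugate to one
already in~$K$. Thus $K = G$, a contradiction.
\end{proof}

\subsection{The linear and unitary groups of degree~$3$}
In the last case we change the basis of the natural module, so as to make the
permutation matrices available.

\begin{prp}
\label{DegreeThree}
The group~$G$ is not of type~$A_2$ or~${}^2A_2$.
\end{prp}
\begin{proof}
Suppose that $G = \PSL_3(q)$ or $G = \PSU_3(q)$. We represent elements by matrices
with respect to the standard basis $e_1, e_2, e_3$, the Hermitian form being
anti-diagonal. Let~$U$ and~$U^-$ be the upper and lower unitriangular groups.
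Their centers have order~$q$ and are $n$-invariant, and~$T$ is transitive on the
non-trivial elements of each. By Lemma~\ref{Transitive},~$K$ contains the
$n$-invariant group $L := \langle Z(U), Z(U^-) \rangle$. This group fixes~$e_2$
and induces $\SL_2(q)$, respectively $\SU_2(q)$, on $\langle e_1, e_3 \rangle$.
Hence~$K$ contains~$LT$, which is the full stabilizer in~$G$ of the decomposition
$\langle e_1, e_3 \rangle \oplus \langle e_2 \rangle$.

Now pass to a basis consisting of two vectors of $\langle e_1, e_3 \rangle$
followed by~$e_2$, chosen orthonormal in the unitary case. Then~$K$ contains the
group~$D$ of all elements of~$G$ which are diagonal in the new basis. We can write
${}^ng = h\mu(g)h^{-1}$ for $g \in G$, where~$h$ lies in $\GL_3(q)$, respectively
$\GU_3(q)$, and~$\mu$ applies a field automorphism to the matrix entries, possibly
followed by the inverse transpose. Since~$n$ and~$\mu$ normalize~$L$, so does~$h$.
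Thus~$h$ is block diagonal with blocks of sizes~$2$ and~$1$, and $d := lh$ is
diagonal for some $l \in L$. Put $x := ln \in Kn$.

Let~$z$ be the permutation matrix of a transposition. As~$q$ is even,~$z$ is an
involution of~$G$. It is fixed by~$\mu$, whence
$z^{-1}\,{}^xz = (z^{-1}dz)d^{-1} \in D$. By Lemma~\ref{Key}(a), we have $z \in K$.
So~$K$ contains all permutation matrices.

In the linear case,~$K$ now contains all elementary matrices, and $K = G$. In the
unitary case, let $(a,b,c) \neq 0$ be an isotropic vector. After a permutation we
may assume that $c \neq 0$. Then $(a,b)$ and $(0,c)$ have the same non-zero norm,
so an element of $L = \SU_2(q)$ maps $(a,b,c)$ to $(0,c,c)$. Hence~$K$ is
transitive on the isotropic points, that is, $G = KB$. Since $Z(U) \unlhd B$ and
$Z(U) \leq K$, all $G$-conjugates of~$Z(U)$ lie in~$K$. As~$G$ is simple, again
$K = G$, a contradiction.
\end{proof}

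\section{Completion of the proof}
\label{Conclusion}

\subsection{The Tits group}
For this group, the subgroup~$A$ of Lemma~\ref{Key} can be taken to be trivial.

\begin{prp}
\label{Tits}
{\rm Hypothesis~\ref{Hyp}} does not hold for $G = {}^2F_4(2)'$.
\end{prp}
\begin{proof}
Suppose it does. The group~$G$ has index~$2$ in
$\hat{G} := {}^2F_4(2) = \Aut(G)$; see~\cite{Atlas}. As~$G$ contains involutions,
the automorphism induced by~$n$ is not inner, by Lemma~\ref{Involution}.
Since~$\hat{G}$ is generated by its root subgroups, we may assume that~$n$ acts as
conjugation by some $u \in X_\alpha \setminus G$, for some root~$\alpha$. Let~$K$
be given by Lemma~\ref{Key} with $A = 1$. Then~$u$ normalizes~$K$.

Let $\beta \neq -\alpha$ be a root. Some positive system contains~$\alpha$
and~$\beta$, so $S := \langle X_\alpha, X_\beta \rangle$ is a $2$-group.
Lemma~\ref{Key}(b) yields $S \cap G \leq K$. Hence $u^2 \in K$ and
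$X_\beta \leq S = (S \cap G)\langle u \rangle \leq K\langle u \rangle$. The Weyl
group of~$\hat{G}$ is dihedral of order~$16$, so there is a base containing
neither~$\alpha$ nor~$-\alpha$. Applying~(\ref{Generation}) to~$\hat{G}$ and this
base, we get $\hat{G} = K\langle u \rangle$. Then $|\hat{G}| = 2|K|$, and $K = G$,
a contradiction.
\end{proof}

\subsection{The main result}
It remains to collect the pieces.

\begin{proof}[Proof of the Theorem]
A non-abelian simple group without the $E1$-property satisfies
Hypothesis~\ref{Hyp} for some~$V$ and~$n$. For the groups of
Subsection~\ref{TheGroups}, this is impossible by Propositions~\ref{Longest},
\ref{General}, \ref{Triality} and~\ref{DegreeThree}. Three of the four groups left
aside are covered by the isomorphisms $B_2(2)' \cong \PSL_2(9)$,
$G_2(2)' \cong \PSU_3(3)$ and ${}^2G_2(3)' \cong \PSL_2(8)$, and the fourth by
Proposition~\ref{Tits}. This proves the first assertion. The second follows from
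it and Proposition~\ref{Reduction}.
\end{proof}

\begin{cor}[Hiss and Lutowski]
\label{All}
All finite groups have the $E1$-property.
\end{cor}
\begin{proof}
By Proposition~\ref{Reduction}, the Theorem and the classification of the finite
simple groups, a minimal counterexample~$G$ is sporadic, or alternating of degree
at least~$7$. For these groups, $\Aut(G)$ is a split extension of $\Inn(G)$ by a
group of order at most~$2$; see~\cite{Atlas}. So every coset of $\Inn(G)$ in
$\Aut(G)$ contains an involution. As in \cite[Section~4]{HL1}, this contradicts
Lemma~\ref{Involution}.
\end{proof}

\end{document}
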